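\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\KE}{\mathrm{KE}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Smooth convergence of Tsuji's iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuji's iteration of Bergman kernels is known to converge at the level of potentials on manifolds of bounded geometry. We prove that it converges with all derivatives, at the same rate. In particular the K\"ahler metrics and their curvatures converge. The proof rests on an interior estimate that does not require bounded geometry. We also obtain smooth convergence on every Stein manifold with a complete K\"ahler--Einstein metric of negative curvature, for initial metrics of fast enough growth, and on every bounded pseudoconvex domain with H\"older boundary, starting from the Bergman kernel. Cusps and the Hartogs triangle show that the hypotheses of these two results cannot be omitted.
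\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Aubin \cite{Au} and Yau \cite{Ya}, a compact K\"ahler manifold with ample canonical bundle carries a unique K\"ahler--Einstein metric of Ricci curvature $-1$. Cheng--Yau \cite{CY} and Mok--Yau \cite{MY} found complete metrics of this kind on all bounded pseudoconvex domains. Tsuji \cite{Ts10} proposed to recover such metrics by iterating the Bergman kernel construction, raising the power of the canonical bundle at each step. In the compact case, Song--Weinkove \cite{SW} proved that the potentials converge uniformly at the rate $\log k/k$, and Berndtsson \cite{B09} reached the rate $1/k$ by changing the normalization.

In the non-compact case, the potentials were shown to converge on strongly pseudoconvex domains by Tsuji \cite{Ts13} and on uniformly squeezing domains by Yoo \cite{Yo}. Dang and T\^o \cite{DT} treated general Monge--Amp\`ere equations on manifolds of bounded geometry.

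These results give convergence of the K\"ahler forms only as currents. Convergence of the metrics themselves is left open in \cite{Yo}, and as far as we know it has not been established even on compact manifolds. (The smooth convergence theorem of Takahashi \cite{Ta} concerns a different scheme, Berman's iteration at a fixed level \cite{Bm}, in a double scaling limit.) We prove convergence with all derivatives, and then examine how far bounded geometry can be dispensed with.

\medskip
We use the setting of \cite{DT}. Let $X$ be a connected complex manifold of dimension $n$, let $L$ be a line bundle with a smooth metric $e^{-\phi_L}$, and let $\Omega$ be a smooth volume form. Put $dd^c=i\partial\bar\partial$. Suppose that $\phi_\infty$ is a smooth weight on $L$ with
\begin{equation}\label{MA}
\omega:=dd^c\phi_\infty>0,\qquad \omega^n=e^{\phi_\infty-\phi_L}\Omega .
\end{equation}
For a weight $\phi$ on $L$, let $\mathcal K_k(\phi)$ be the Bergman kernel of $H^0(X,L^k)$ for the norm $\int_X|s|^2e^{-k\phi}e^{\phi-\phi_L}\Omega/n!$. Tsuji's iteration starts from a continuous weight $\phi_{k_0}$ and is given by
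\begin{equation}\label{iter}
\phi_{k+1}=\frac1k\bigl(\log\mathcal K_k(\phi_k)-\log d_k\bigr),\qquad d_k=\Bigl(\frac k{2\pi}\Bigr)^n,\qquad k\ge k_0 .
\end{equation}
We allow $k_0>1$ because low powers of $L$ may have no sections. The \emph{K\"ahler--Einstein case} is $L=K_X$, $\Omega/n!=e^{\phi_L}$. Then $\Ric\omega=-\omega$, and we write $\phi_\infty=\phi_{\KE}$. In this case one may also use the normalization
\begin{equation}\label{dKE}
d_k=\Bigl(\frac k{2\pi}\Bigr)^n\max\Bigl\{\frac12,\,1-\frac n{2k}\Bigr\},
\end{equation}
which changes each $\phi_k$ by a constant.

\begin{theorem}\label{A}
Assume that $(X,\omega)$ has bounded geometry of order $\ell\ge5$ (Definition \ref{bg}), that $k_0$ is large enough, and that $\phi_{k_0}-\phi_\infty$ is bounded. Then for every $m$, every compact $K\subset X$ and all large $k$,
\[
\|\phi_k-\phi_\infty\|_{C^m(K)}\le C\,\frac{\log k}{k}.
\]
If the geometry is bounded of every order, one can take $K=X$. In the K\"ahler--Einstein case with the normalization \eqref{dKE},
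\[
\|\phi_k-\phi_{\KE}\|_{C^m(X,\omega)}\le \frac{C}{k}.
\]
\end{theorem}

The case $m=0$ is \cite[Theorems 1.1 and 1.2]{DT}; see Remark \ref{quasi} for the meaning of bounded geometry. The rate $1/k$ is optimal, since adding $c$ to $\phi_{k_0}$ adds $c(k_0-1)/(k-1)$ to $\phi_k$. The next result shows that $\log k/k$ is optimal too, and gives the leading error of the metrics. Write $\Delta=\tr_\omega dd^c$ and $S=\tr_\omega\Ric\omega$.

\begin{theorem}\label{B}
Let $X$ be compact and $k_0$ large enough. Let $\bar S$ be the mean of $S$, let $v$ solve $\Delta v=(\bar S-S)/2$, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Then for every $m$ and every $\lambda<\min\{1,\lambda_1\}$, the iteration \eqref{iter} satisfies, in $C^m(X)$,
\[
\phi_k=\phi_\infty+\frac{\bar S}{2}\,\frac{\log k}{k}+O(k^{-1}),\qquad
dd^c\phi_k=\omega+\frac1k\,dd^cv+O(k^{-1-\lambda}).
\]
\end{theorem}

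Both theorems come from an interior estimate: wherever the potentials converge uniformly, they converge smoothly at the same rate.

\begin{theorem}\label{R}
Assume that $X$ carries some complete K\"ahler metric. Assume also that either $\Ric\omega\ge-\omega$, or $\Ric\omega\ge-C\omega$ and $\phi_k\ge\phi_\infty-C$ on $X$ for all large $k$. Let $U\subset X$ be an open set on which $\phi_k\to\phi_\infty$ uniformly. Then for every $m$, every compact $K\subset U$ and all large $k$,
\[
\|\phi_k-\phi_\infty\|_{C^m(K)}\le C_{m,K}\Bigl(\frac1k+\max_{k/2\le j\le k}\ \sup_U|\phi_j-\phi_\infty|\Bigr).
\]
\end{theorem}

We now drop bounded geometry. On Stein manifolds, neither the curvature tensor nor the injectivity radius needs to be controlled.

\begin{theorem}\label{S}
Let $X$ be Stein, and let $\omega$ be complete with Ricci curvature bounded below. There is a smooth function $\Theta\ge0$ on $X$ such that $\phi_k\to\phi_\infty$ in $C^\infty_{\rm loc}(X)$ whenever $k_0\ge2$ and $\phi_{k_0}\ge\phi_\infty+\Theta$.
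\end{theorem}

For $k_0=1$ in the K\"ahler--Einstein case, $\phi_2$ is the logarithm of the ordinary Bergman kernel, up to a constant. The sequence is then intrinsic to $X$, and it is the one studied in \cite{Ts13,Yo}.

\begin{theorem}\label{D}
Let $D\subset\C^n$ be a bounded pseudoconvex domain whose boundary is locally the graph of a H\"older continuous function. Then the iteration starting from the Bergman kernel of $D$ converges in $C^\infty_{\rm loc}(D)$ to the potential of the complete K\"ahler--Einstein metric.
\end{theorem}

This covers all smoothly bounded weakly pseudoconvex domains. The conclusion fails for the Hartogs triangle (Remark \ref{hartogs}). We do not know whether a continuous boundary suffices, and we obtain no rate in Theorems \ref{S} and \ref{D}.

\begin{remark}\label{quasi}
Our charts of bounded geometry are injective, as in \cite{Ts13}. In \cite[Definition 2.1]{DT} they are only required to be immersions, which admits metrics with cusps. In that generality the convergence statement is false. Proposition \ref{cusp} shows that, for the cusp metrics of \cite{Ko,TY}, the iteration does not converge to $\phi_{\KE}$, even pointwise, when $\phi_{k_0}-\phi_{\KE}$ is bounded. On non-compact arithmetic ball quotients of dimension at least two, it fails for every initial weight. So neither the growth condition nor the Stein hypothesis can be omitted from Theorem \ref{S}.
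\end{remark}

To prove Theorem \ref{R}, we treat the iteration as a monotone approximation scheme for the K\"ahler--Ricci flow, in the sense of \cite{BS}, with time step $1/k$ and spatial range $k^{-1/2}$. A link with this flow was asked about in \cite{SW}. We prove for the scheme a small perturbation theorem, modelled on those of Savin \cite{Sa} and Wang \cite{Wa} for differential equations. The main step is a decay of oscillation, valid for arbitrarily high polynomial accuracy in $1/k$. It combines a measure estimate on cubes, in the spirit of Caffarelli--Silvestre \cite{CS}, with two linear inequalities for Bergman kernels.

\subsection*{Organization of the paper}
Section \ref{s2} fixes notation and states the main results we quote. Section \ref{s3} proves Theorems \ref{A}, \ref{B} and \ref{R}. Section \ref{s4} proves Theorems \ref{S} and \ref{D} and gives the counterexamples.

\section{Notation and background}\label{s2}

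\subsection{General notation}
In a chart, $B_r=B(0,r)$, $dV=\bigwedge_a i\,dz_a\wedge d\bar z_a$, and $\varphi''$ is the complex Hessian of $\varphi$. For a positive Hermitian matrix $A$, we write $A[z]=\sum A_{a\bar b}z_a\bar z_b$ and
\[
\gamma_{x,A}=\det(A/2\pi)\,e^{-A[z-x]}\,dV,
\]
which is a probability measure. The constants $C,c>0$ may change from line to line.

Weights are Borel and locally bounded above. For a weight $\psi$ on a line bundle $L'$, put
\[
\T\psi(x)=\log\sup\Bigl\{|s(x)|^2:\ s\in H^0(X,K_X+L'),\ \|s\|_\psi^2:=\int_X|s|^2e^{-\psi}\le1\Bigr\}.
\]
This is a plurisubharmonic (psh) weight on $K_X+L'$, or is identically $-\infty$. The map $\T$ is increasing and commutes with adding constants. If $\T_U$ is the same map on an open subset $U$, then $\T\le\T_U$ on $U$.

Define a smooth weight $F$ on $L-K_X$ by $e^{-F}dV=e^{-\phi_L}\Omega/n!$, and put $g=\phi_\infty''$. Then \eqref{MA} gives
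\[
\log\det g=\phi_\infty-F,\qquad dd^cF=\omega+\Ric\omega ,
\]
and $F=0$ in the K\"ahler--Einstein case. With $\psi_j=j\phi_{j+1}$, the iteration becomes
\begin{equation}\label{psi}
\psi_{j+1}=\T(\psi_j+F)-\log d_{j+1}.
\end{equation}
We set $u_j=\psi_j-j\phi_\infty$. For both normalizations, $d_{j+1}=(j/2\pi)^n(1+O(1/j))$.

\subsection{Bounded geometry}
\begin{definition}\label{bg}
$(X,\omega)$ has \emph{bounded geometry of order $\ell$} if every point is the centre of an injective holomorphic chart $B_1\to X$ in which $g$, $g^{-1}$ and the derivatives of $g$ of order at most $\ell$ are bounded independently of the point.
\end{definition}

Such a metric is complete. After shrinking the charts and choosing suitable frames of $L$, the functions $\phi_\infty$ and $F$ are uniformly bounded in $C^4$ if $\ell\ge5$. They are bounded in every $C^m$ if the geometry is bounded of every order. In the K\"ahler--Einstein case, order $5$ implies every order, by Schauder estimates for $\log\det\phi_\infty''=\phi_\infty$.

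\subsection{Three results on Bergman kernels}
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item\label{Hor} (H\"ormander--Demailly \cite[Th\'eor\`eme 5.1]{De82}.) Let $X$ carry a complete K\"ahler metric and let $\psi$ be a psh weight on $L'$. Let $\alpha$ be a $\bar\partial$-closed $L'$-valued $(n,1)$-form, supported in a chart on which $\psi-\lambda|z|^2$ is psh, with $\lambda>0$. Then $\alpha=\bar\partial v$ with $\|v\|^2_\psi\le\lambda^{-1}\int|\alpha|^2e^{-\psi}dV$, provided that the right side is finite.
\item\label{Ber} (Berndtsson \cite[Theorem 1.1]{B06}.) Let $h$ be psh on a pseudoconvex domain $G\subset\C^p_t\times\C^q_z$, with slices $G_t$. Then $(t,z)\mapsto\T_{G_t}(h(t,\cdot))(z)$ is psh or identically $-\infty$.
\item\label{TYZ} (The Bergman kernel expansion, in the uniform form of \cite[Theorem 1.1]{DLM} and \cite[Theorem 4.1.1]{MM}.) Let $\varphi$ be a smooth positively curved weight on a line bundle over a compact manifold. For every $N$,
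\begin{equation}\label{exp}
\T(k\varphi)=k\varphi+\log\det(k\varphi''/2\pi)+\sum_{1\le l<N}k^{-l}a_l[\varphi]+O(k^{-N}).
\end{equation}
Here $a_l[\varphi]$ is a universal polynomial in the curvature of $dd^c\varphi$ and its covariant derivatives, and $a_1=-\frac12\tr_{dd^c\varphi}\Ric(dd^c\varphi)$. The remainder is uniform when $\varphi$ ranges over a $C^\infty$-bounded set on which $dd^c\varphi$ is uniformly positive.
\end{enumerate}

\section{Smooth convergence of Tsuji's iteration}\label{s3}

\subsection{Estimates for Bergman kernels}

\begin{lemma}\label{jensen}
Let $\varphi$ be a real $C^4$ function on a coordinate ball $B=B(x,\sigma)$, where $k^{-1/3}\le\sigma\le1$. Let $\gamma'$ be the normalized restriction of $\gamma_{x,kA}$ to $B$. If $\psi\le k\varphi+w$ on $B$, with $w$ bounded, then
\[
\T\psi(x)\le k\varphi(x)+\log\det(kA/2\pi)+\tr\bigl(A^{-1}\varphi''(x)\bigr)-n+\int w\,d\gamma'+\frac Ck,
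\]
where $C$ depends only on bounds for $\|\varphi\|_{C^4}$, $A$ and $A^{-1}$.
\end{lemma}

\begin{proof}
Write $\gamma'=\rho\,dV$. This measure is invariant under $z-x\mapsto e^{i\theta}(z-x)$. For holomorphic $s$, the sub-mean value inequality and Jensen's inequality give
\[
\log|s(x)|^2\le\int\log|s|^2d\gamma'\le\log\|s\|_\psi^2+\int(k\varphi+w+\log\rho)\,d\gamma'.
\]
Of the Taylor terms of $\varphi$ of degree at most three, only $\varphi(x)$ and $\varphi''(x)[z-x]$ survive integration. The remainder contributes $O(1/k)$, and the truncation of the Gaussian is exponentially small.
\end{proof}

In the next lemma, $\varphi$ ranges over a bounded subset of $C^\infty(\overline B_1)$ on which $\varphi''$ is uniformly positive. The constants depend only on this set. Given $x\in B_{1/2}$ and $B=B(x,\sigma)$, let $s$ be a holomorphic function on $B$ that maximizes $|s(x)|$ subject to $\int_B|s|^2e^{-k\varphi}dV=1$. Put
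\[
\nu=|s|^2e^{-k\varphi}dV,\qquad \gamma=\gamma_{x,k\varphi''(x)},
\]
and let $\gamma'$ be the normalized restriction of $\gamma$ to $B$.

\begin{lemma}\label{local}
There are $\sigma_0,c_0>0$ such that the following hold for large integers $k$ and $k^{-1/3}\le\sigma\le\sigma_0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Both $\Pi=\nu$ and $\Pi=\gamma'$ have barycentre $x$ and satisfy
\[
\int(1+k|z-x|^2)\,d|\Pi-\gamma|\le Ck^{-1/4}.
\]
\item $\T_B(k\varphi)(x)$ has the expansion \eqref{exp}.
\item Let $B_1$ be a chart of $X$, and let $\psi=k\varphi+w$ on $B$, with $w$ bounded. Then
\[
\T\psi(x)-\T_B(k\varphi)(x)\le\min\Bigl\{\log\int e^wd\nu,\ \int w\,d\gamma'+\frac Ck\Bigr\}.
\]
\item Suppose moreover that $X$ carries a complete K\"ahler metric and that $0\le w\le c_0k\sigma^2$. Suppose that there is a psh weight $\hat\psi\le\psi$ on $X$ with $\hat\psi\ge\psi-c_0k\sigma^2$ on $B$. Then
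\[
\T\psi(x)-\T_B(k\varphi)(x)\ge\int(1-e^{-w})\,d\nu-O(k^{-\infty}).
\]
\end{enumerate}
Except in (ii) with $N\ge2$, only bounds on $\varphi$ in $C^4$ are needed.
\end{lemma}

\begin{proof}
Translate $x$ to $0$ and subtract a pluriharmonic polynomial, so that $\varphi=A[z]+O(|z|^3)$. Choose $\sigma_0$ so that $|\varphi-A[z]|\le A[z]/2$ on $B_{\sigma_0}$. Taylor expansion gives
\[
\|1\|_{k\varphi}^{-2}=\det(kA/2\pi)(1+O(1/k))
\]
on $B$. This is a lower bound for $|s(0)|^2$, and Lemma \ref{jensen} gives a matching upper bound. This proves (ii) for $N=1$, and then the second bound in (iii) follows from Lemma \ref{jensen}.

Every $f$ in the Bergman space of $B$ satisfies $f(0)=s(0)\langle f,s\rangle$. The Cauchy--Schwarz inequality therefore gives the first bound in (iii). Taking $f=z_as$ shows that $\nu$ has barycentre $0$. Taking $f=1$ shows that $s$ is within $Ck^{-1/2}$ of a constant of norm one. Hence $\int d|\nu-\gamma|\le Ck^{-1/2}$.

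We next prove
\begin{equation}\label{agmon}
\int e^{c\sqrt k|z|}d\nu\le C
\end{equation}
by the twisting argument of \cite{BC}. Let $\eta$ be a radial bump function of integral one at scale $k^{-1/2}$, and put $G=\eta e^{k\varphi}$. Then $\langle f,G\rangle=f(0)$ for holomorphic $f$, so $v=G-\overline{s(0)}s$ is orthogonal to the Bergman space. Put $\rho=c\sqrt{1+k|z|^2}$, which is psh. Then $ve^\rho$ is orthogonal to the holomorphic functions for the weight $k\varphi+\rho$. By \ref{Hor} on $B$,
\[
\int|v|^2e^{\rho-k\varphi}dV\le\frac Ck\int|\bar\partial G+v\bar\partial\rho|^2e^{\rho-k\varphi}dV.
\]
Since $|\bar\partial\rho|^2\le c^2k$, the term containing $v$ is absorbed when $c$ is small. So the left side is at most $Ck^n\le C|s(0)|^2$. The same bound holds for $G$, and \eqref{agmon} follows. Together with the Cauchy--Schwarz inequality, it gives (i) for $\nu$. For $\gamma'$, (i) is clear.

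To prove (iv), put $\kappa=c_0k\sigma^2$. Let $\chi_1$ be a smooth function with values in $[0,1]$, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_{3/4}$. For small $c_0$, the function $k\varphi-3\kappa\chi_1(z/\sigma)$ is psh on $B$. Set
\[
\tilde\psi=\max\{k\varphi-3\kappa\chi_1(z/\sigma),\ \hat\psi-\kappa\}\ \text{ on }B,\qquad \tilde\psi=\hat\psi-\kappa\ \text{ outside }B.
\]
The second entry of the maximum is the larger near $\partial B$, and the first is the larger on $B_{\sigma/2}$. Thus $\tilde\psi$ is psh on $X$, $\tilde\psi\le\psi$, and $\tilde\psi=k\varphi$ on $B_{\sigma/2}$.

Let $\chi$ be a cut-off function supported in $B_{\sigma/2}$ and equal to $1$ on $B_{\sigma/4}$. By \ref{Hor} and \eqref{agmon}, we can solve $\bar\partial v=s\bar\partial\chi$ on $X$ with $\|v\|_\psi\le\|v\|_{\tilde\psi}=O(k^{-\infty})$. The mean value inequality gives $v(0)=O(k^{-\infty})$. The holomorphic section $\chi s-v$ has squared $\psi$-norm at most $\int e^{-w}d\nu+O(k^{-\infty})$. Now (iv) follows from $-\log y\ge1-y$.

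Finally, cut off $\varphi$ near $\partial B_1$ and add a suitable convex function of $\log(1+|z|^2)$ that vanishes on $B_{3/4}$. This extends $\varphi|_{B_{3/4}}$ to a positively curved weight on a fixed bundle $\mathcal O(d)\to\mathbb P^n$, with uniform bounds. Applying (iii) and (iv) on $\mathbb P^n$ with $w=0$, we deduce (ii) from \ref{TYZ}.
\end{proof}

\subsection{The interior estimate}
Fix a chart $B_1\subset X$ and a frame of $L$. In this subsection, constants depend only on the order of differentiation, on bounds for $\phi_\infty$, $F$ and $g^{-1}$ in $C^\infty(\overline B_1)$, and on the constant $C_0$ below.

\begin{theorem}\label{int}
Let $X$ carry a complete K\"ahler metric, and let $\psi_j$ satisfy \eqref{psi} for $k/2\le j<k$. Assume that for $k/2\le j\le k$ there is a psh weight $\hat\psi_j$ with
\begin{equation}\label{P}
\hat\psi_j\le\psi_j+F\ \text{ on }X,\qquad \hat\psi_j\ge\psi_j+F-C_0\ \text{ on }B_1 .
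\end{equation}
For each $l$ there are $\epsilon_l,C_l>0$ with the following property. If $1/k\le\epsilon\le\epsilon_l$ and $|u_j|\le\epsilon k$ on $B_1$ for $k/2\le j\le k$, then $|D^lu_k(0)|\le C_l\,\epsilon k$.
\end{theorem}

After adding bounded constants to the $\psi_j$, we may assume that $d_{j+1}=(j/2\pi)^n$. Put
\[
t_j=j/k-1,\qquad f(z,t_j)=u_j(z)/k,\qquad Q_r(z_0,t_0)=B(z_0,r)\times(t_0-r^2,t_0],
\]
and $Q_r=Q_r(0,0)$. Statements about $f$ refer only to the grid times $t_j$.

Fix $m=4l+4$. The letter $P$ denotes a real polynomial in $(z,\bar z,t)$ of degree at most $m$, where $t$ has degree two. We write $|P|$ for the norm of its coefficients. For small $|P|$ and $-1/2\le t\le0$, set
\[
\varphi^P_t=(1+t)\phi_\infty+P(\cdot,t)+F/k,
\]
\[
E^P(\cdot,t)=\log\frac{\det(\varphi_t^P)''}{(1+t)^n\det g}-k\bigl(P(\cdot,t+\tfrac1k)-P(\cdot,t)\bigr)+\sum_{i=1}^{m}k^{-i}a_i[\varphi^P_t].
\]
The function $E^P$ measures how far $P$ is from solving the iteration. It is smooth in $(z,t)$, and
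\begin{equation}\label{E1}
\|E^P\|_{C^m}\le C(|P|+1/k),\qquad |E^{P+q}-E^P|\le C|q|.
\end{equation}
Let $\Delta_0$ be $\Delta$ with its coefficients frozen at $0$. If $q$ is small and has degree at most two, then on $Q_r$
\begin{equation}\label{E2}
E^{P+q}-E^P=(\Delta_0-\partial_t)q+O\bigl(|q|(|P|+|q|+1/k+r)\bigr).
\end{equation}

Put $w_j=k(f-P)(\cdot,t_j)$, so that $\psi_j+F=k\varphi^P_{t_j}+w_j$. Apply Lemma \ref{local} to $\varphi_{t_j}^P$ on $B(x,\sigma)$, with $N=m+1$. By \eqref{psi},
\begin{align}
w_{j+1}(x)&\le E^P(x,t_j)+\log\int e^{w_j}d\nu+Ck^{-m-1},\label{U1}\\
w_{j+1}(x)&\le E^P(x,t_j)+\int w_j\,d\gamma'+C/k.\label{U2}
\end{align}
If $0\le w_j\le c_0k\sigma^2$ on $B(x,\sigma)$, then by \eqref{P} we also have
\begin{equation}\label{Lo}
w_{j+1}(x)\ge E^P(x,t_j)+\int(1-e^{-w_j})\,d\nu-Ck^{-m-1}.
\end{equation}
The rest of the argument uses these three inequalities.

\begin{lemma}[Decay of oscillation]\label{osc}
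There are $\theta,\delta\in(0,1/8)$ with the following property. Let $(z_0,t_0)\in Q_{1/4}$, with $t_0$ a grid time. Let $k^{-3/10}\le r\le\delta$, $k^{-m}\le a\le\delta$ and $|P|\le\delta$. If
\[
0\le f-P\le ar^2,\qquad |E^P|\le\delta a\qquad\text{on }Q_r(z_0,t_0),
\]
then the oscillation of $f-P$ on $Q_{\theta r}(z_0,t_0)$ is at most $(1-\theta)ar^2$.
\end{lemma}

\begin{proof}
We will choose $\Lambda\ge4$ large, and then $\delta$ small, which forces $k$ to be large. The constants $C,c,C_1,\eta$ below do not depend on $\Lambda$. Put $\sigma=r/2\Lambda$, and use the variables $z=z_0+\sigma\zeta$, $t=t_0+\sigma^2\tau$. Then
\[
v=\frac{f-P}{ar^2}
\]
takes values in $[0,1]$ on $Q_{2\Lambda}$. The time step is $h=1/(k\sigma^2)$, and $w_j=Mv(\cdot,\tau_j)$ with $M=kar^2$. Note that $Mh=4\Lambda^2a$ is small.

If $v\ge1/32$ on $Q_{1/4}$, the oscillation has already decreased. So assume that $v<1/32$ at some point of $Q_{1/4}$.

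\smallskip
\textbf{Step 1.} \emph{There are $\eta>0$ and a grid time $\tau_*\in[-2,-\eta]$ at which the set $G=\{\zeta\in B_2: v\le1/2\}$ has measure at least $\eta$.}

For $|y|\le1/4$ and $-1\le s\le-1/2$, let
\[
q_{y,s}=\tfrac14(\tau-s-|\zeta-y|^2).
\]
Then $q_{y,s}\le1/4$ for $\tau\le0$, and $q_{y,s}>1/32$ on $Q_{1/4}$. So there is a first grid time $\tau_{j+1}\le0$ at which $v<q_{y,s}$ at some point $x$. Since $v\ge0$, we have $\tau_{j+1}>-1$ and $|x|\le5/4$. At time $\tau_j$ we have $0\le v-q_{y,s}\le3$ on $B(x,1)$.

Apply \eqref{Lo} to the polynomial $P+ar^2q_{y,s}$. This is allowed because $3M=12\Lambda^2ak\sigma^2\le c_0k\sigma^2$. The left side of \eqref{Lo} is negative, so \eqref{E1} gives
\[
\int\bigl(1-e^{-M(v-q_{y,s})}\bigr)d\nu\le CMh\qquad\text{at time }\tau_j .
\]
If $C_1Mh\le1$, the set where $v-q_{y,s}>C_1h$ therefore has $\nu$-measure at most $2C/C_1$.

Tile $\C^n$ by cubes of side $\sqrt h$, and let $I$ be the cube containing $x$. On $I$, the Gaussian $\gamma$ dominates a fixed multiple of normalized Lebesgue measure. By Lemma \ref{local}(i), we can fix $C_1$ so that
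\begin{equation}\label{cube}
0\le v-q_{y,s}\le C_1h\quad\text{on at least two thirds of $I$, at time $\tau_j$.}
\end{equation}
On this part of $I$ we have $v\le1/2$. We say that $(y,s)$ is attached to the pair $(I,j)$.

Suppose that $(y,s)$ and $(y',s')$ are attached to the same pair. By \eqref{cube}, the affine function $q_{y,s}-q_{y',s'}$ is bounded by $C_1h$ on a third of $I$, and hence by $Ch$ on $I$. So $|y-y'|\le C\sqrt h$, and for given $y'$ the number $s'$ lies in an interval of length $Ch$. The parameters attached to one pair thus have outer measure at most $Ch^{n+1}$, and at least $ch^{-n-1}$ pairs occur.

At most $Ch^{-n}$ pairs occur at each time. For small $\eta$, discarding the times $\tau_j>-\eta$ removes at most half of the pairs. One of the remaining times, of which there are at most $2/h$, carries at least $ch^{-n}$ cubes. Each cube has volume $h^n$, so Step 1 follows after decreasing $\eta$.

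\smallskip
\textbf{Step 2.} \emph{A linear inequality.} Put
\[
W=1-v\quad\text{if }M\ge1,\qquad W=\frac{1-e^{-M(1-v)}}{1-e^{-M}}\quad\text{if }M<1 .
\]
In both cases $0\le W\le1$ and $1-v\le W\le2(1-v)$. In particular $W\ge1/2$ on $G$ at time $\tau_*$. We claim that for $x\in B_\Lambda$,
\begin{equation}\label{lin}
W(x,\tau_{j+1})\ge\int W(\cdot,\tau_j)\,d\Pi-C\delta h,
\end{equation}
where $\Pi=\gamma'$ if $M\ge1$ and $\Pi=\nu$ if $M<1$.

If $M\ge1$, divide \eqref{U2} by $M$, and use $a/M\le h$ and $1/(kM)\le\sigma^2h$. If $M<1$, exponentiate \eqref{U1} and multiply by $e^{-M}$. The resulting error is at most $C\delta a$, and we divide by $1-e^{-M}\ge M/2$. This proves the claim.

\smallskip
\textbf{Step 3.} \emph{Comparison with Gaussian averages.} Let $A_i(\zeta)$ be the matrix $(\varphi_t^P)''(z)$ at time $\tau_*+ih$. Extend it to all $\zeta\in\C^n$ by composing $z$ with a fixed smooth map $\C^n\to B_1$ that is the identity on $B_{1/2}$ and is constant near infinity. The first two $\zeta$-derivatives of $A_i$ are $O(\delta)$, and $|A_{i+1}-A_i|\le C\delta h$. Define
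\[
U(\zeta,s,A)=\gamma_{\zeta,A/s}(G),\qquad g_0=\mathbf 1_G,\qquad g_i(\zeta)=U(\zeta,ih,A_i(\zeta))\quad(0<ih\le2).
\]
Differentiating the Gaussian gives $|D_\zeta^pD_A^qU|\le Cs^{-p/2}$. Hence $|D^2g_i|\le C/(ih)$ for $i\ge1$.

Fix $x\in B_\Lambda$, and let $\gamma=\gamma_{x,A_i(x)/h}$. This is the Gaussian of Lemma \ref{local} in the present variables. For $i\ge1$, the semigroup property gives
\[
\int U(\cdot,ih,A_i(x))\,d\gamma=U(x,(i+1)h,A_i(x))=g_{i+1}(x)+O(\delta h).
\]
The difference $g_i(\zeta)-U(\zeta,ih,A_i(x))$ is a linear function of $\zeta-x$ plus $O(\delta(ih)^{-1/2}|\zeta-x|^2)$. So its $\gamma$-integral is $O(\delta\sqrt{h/i})$. Since $\Pi$ and $\gamma$ have the same mass and barycentre, Lemma \ref{local}(i) gives $|\int g_i\,d(\Pi-\gamma)|\le Ck^{-1/4}/i$. Altogether,
\[
\Bigl|\int g_i\,d\Pi-g_{i+1}(x)\Bigr|\le C\delta\sqrt{\frac h{i+1}}+\frac{Ck^{-1/4}}{i+1}.
\]
For $i=0$, this inequality follows directly from Lemma \ref{local}(i).

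Outside $B_\Lambda$ we have $g_i\le Ce^{-c\Lambda^2}$. Using \eqref{lin} inside $B_\Lambda$, and $W\ge0$ on $B_{2\Lambda}\setminus B_\Lambda$, induction on $i$ gives
\[
W(\cdot,\tau_*+ih)\ge\tfrac12g_i-Ce^{-c\Lambda^2}-C\delta-Ck^{-1/4}\log k\qquad\text{on }B_{2\Lambda}.
\]
On $B_1$, and for $\eta/2\le ih\le2$, we have $g_i\ge c$. Choose $\Lambda$, and then $\delta$, so that the three error terms add up to at most $c/4$. Then $v\le1-c/8$ on $Q_{\sqrt{\eta/2}}$. In both cases the oscillation has decreased by a fixed factor on a fixed smaller cylinder, which proves the lemma.
\end{proof}

\begin{lemma}[Improvement of flatness]\label{flat}
There are $\vartheta,\delta_1\in(0,1/4)$ and $C_2$ with the following property. Suppose that
\[
k^{-1/4}\le r\le\delta_1,\qquad |P|+a\le\delta_1,\qquad (|P|+1/k)\,r^{m-1}\le\delta_1a,
\]
and that $|f-P|\le ar^2$ on $Q_r$. Then there is $P'$ with $|P'-P|\le C_2ar^{2-m}$ and
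\[
|f-P'|\le\vartheta^{m+1/2}ar^2\quad\text{on }Q_{\vartheta r}.
\]
\end{lemma}

\begin{proof}
The constants $\vartheta$ and $C_2$ will come from estimates for the heat equation. Suppose that no $\delta_1$ works, and take a sequence of counterexamples with $\delta_1\to0$. We omit its index and pass to subsequences freely. In particular, the operators $\Delta_0$ converge. Note that $k\to\infty$ and $a\ge k^{-m}$.

Let $p$ be the Taylor polynomial of $E^P$ at $(0,0)$ of degree $m-2$, and put $b=\max\{a,\sup_{Q_r}|p|\}$. By \eqref{E1}, $b\to0$ and $E^P=p+o(b)$ on $Q_r$. Use the variables $z=r\zeta$, $t=r^2\tau$. Then $E^P/b$ converges uniformly on $Q_1$ to a polynomial $p_\infty$ of degree at most $m-2$, and
\[
v=\frac{f-P}{br^2}
\]
satisfies $|v|\le a/b\le1$.

Fix a grid point of $Q_{1/2}$. Apply Lemma \ref{osc} successively on the cylinders with this top point and radii $\theta^ir/2$. At the $i$-th step we take $8\delta^{-1}b(1-\theta)^i\theta^{-2i}$ in place of $a$, and add a small constant to $P$. For each fixed $i$, the hypotheses hold far enough along the sequence, uniformly in the point. So the oscillation of $v$ on the $i$-th cylinder is eventually at most $2\delta^{-1}(1-\theta)^i$. The time step tends to zero, so the Arzel\`a--Ascoli argument shows that $v$ converges uniformly on $Q_{1/2}$ to a continuous function $v_\infty$.

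We claim that
\begin{equation}\label{heat}
(\partial_\tau-\Delta_0)v_\infty=p_\infty .
\end{equation}
Let $q$ be a polynomial of degree at most two. Suppose that $v_\infty-q$ has a strict minimum $0$ at $(\zeta_0,\tau_0)$ on a closed cylinder $\overline{Q_{2\eta}(\zeta_0,\tau_0)}\subset Q_{1/2}$. Choose numbers $e\to0$ such that $v-q<e$ at some grid point of this cylinder. Let $(x,\tau_{j+1})$ be such a point with the least time. These points tend to $(\zeta_0,\tau_0)$, and $v-q\ge e$ on $B(x,\eta)$ at time $\tau_j$.

Apply \eqref{Lo} to $P+br^2(q+e)$ with $\sigma=\eta r$. This is allowed because $b\to0$. Dividing by $b$ and using \eqref{E2}, we obtain $(\partial_\tau-\Delta_0)q\ge p_\infty$ at $(\zeta_0,\tau_0)$. At a strict maximum, \eqref{U1} gives the opposite inequality in the same way. So \eqref{heat} holds in the viscosity sense, and hence classically.

Integrating \eqref{heat} against test functions gives $\sup_{Q_1}|p_\infty|\le C\sup|v_\infty|\le C\lim a/b$. By the definition of $b$, it follows that $b\le Ca$ eventually, with $C$ independent of the sequence. Let $q_\infty$ be the Taylor polynomial of $v_\infty$ at $(0,0)$ of degree $m$. Interior estimates for \eqref{heat} give $|q_\infty|\le C$ and $|v_\infty-q_\infty|\le C\vartheta^{m+1}$ on $Q_\vartheta$. Therefore
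\[
P'=P+br^2q_\infty(z/r,t/r^2)
\]
eventually satisfies the conclusion, provided that $\vartheta$ was fixed small and $C_2$ large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Put $C_3=C_2/(1-\sqrt\vartheta)$, and fix $r_0=\delta_1/(C_3+1)$. Set
\[
r_i=\vartheta^ir_0,\qquad a_i=\epsilon r_0^{-2}\vartheta^{i(m-3/2)},\qquad P_0=0 .
\]
As long as $r_i\ge k^{-1/4}$, we construct $P_i$ with $|f-P_i|\le a_ir_i^2$ on $Q_{r_i}$. Lemma \ref{flat} gives $|P_{i+1}-P_i|\le C_2\epsilon r_0^{-m}\vartheta^{i/2}$, so that $|P_i|\le C_3\epsilon r_0^{-m}$. Since $1/k\le\epsilon$,
\[
(|P_i|+1/k)\,r_i^{m-1}\le(C_3+1)r_0a_i=\delta_1a_i .
\]
So the hypotheses of the lemma persist when $\epsilon$ is small. At the last step we obtain $P$ with $|P|\le C\epsilon$ such that $w=u_k-kP(\cdot,0)$ satisfies
\[
|w|\le Ck^{1-m/4}\qquad\text{on }B_{k^{-1/4}} .
\]

Now use the variable $\xi=\sqrt k\,z$ on $|\xi|\le2$. After we subtract its affine Taylor part, which is pluriharmonic, the function $k(\phi_\infty+P(\cdot,0))$ is bounded in every $C^p$. Subtracting the same affine function from $\psi_k$ leaves $\log|H|^2$, where $H$ is a holomorphic map into a Hilbert space. By the bound on $w$, we have $C^{-1}\le|H|\le C$. Cauchy's estimates therefore bound every $\xi$-derivative of $w$ on $|\xi|\le1$. By interpolation,
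\[
\|w\|_{C^l}\le C\|w\|_{C^0}^{1/2}\|w\|_{C^{2l}}^{1/2}\le Ck^{1/2-m/8}=Ck^{-l/2}.
\]
In the variable $z$, this says $|D^lw(0)|\le C$. Hence $|D^lu_k(0)|\le Ck|P|+C\le C\epsilon k$.
\end{proof}

\subsection{Convergence of the metrics}

\begin{proof}[Proof of Theorem \ref{R}]
We verify \eqref{P} on charts centred at points of $K$. If $\Ric\omega\ge-\omega$, then $F$ is psh and we take $\hat\psi_j=\psi_j+F$. Otherwise $dd^cF\ge-C\omega$ and $u_j\ge-Cj$ on $X$. We then take
\[
\hat\psi_j=\psi_j+F-C(u_j/j+C)=(1-C/j)\psi_j+C\phi_\infty+F-C^2,
\]
which is psh for large $j$. It satisfies \eqref{P} because $|u_j|\le j$ on $U$ for large $j$. The result now follows from Theorem \ref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The Ricci curvature is bounded, so $j\phi_\infty+F$ is psh for large $j$. Apply Lemma \ref{local}(ii)--(iv) with $k=j$, $\varphi=\phi_\infty+F/j$ and $w=0$. Uniformly on $X$,
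\[
\T(j\phi_\infty+F)-\log d_{j+1}=(j+1)\phi_\infty+O(1/j).
\]
Suppose now that the geometry is bounded of every order, and let $u$ range over a bounded set in $C^\infty(X,\omega)$. We use $N=2$, $\varphi=\phi_\infty+(F+u)/j$ and $\Delta F=n+S$, and find
\begin{equation}\label{second}
\T(j\phi_\infty+F+u)-n\log\frac{j+1}{2\pi}=(j+1)\phi_\infty+u+\frac1j\Bigl(\Delta u+\frac S2\Bigr)+O(j^{-2}).
\end{equation}
In the K\"ahler--Einstein case $S=-n$, so \eqref{dKE} cancels the term of order $1/j$ when $u=0$.

As in \cite{B09,DT}, the monotonicity of $\T$ now gives $\sup|u_{j+1}|\le\sup|u_j|+C/j$. In the K\"ahler--Einstein case with \eqref{dKE}, the error is $C/j^2$. Thus $\sup|u_j|$ is $O(\log j)$ in general, and $O(1)$ in that case. Theorem \ref{R} gives the estimates on compact sets. When the geometry is bounded of every order, the constants in Theorem \ref{int} are the same for all charts, so the estimates hold on $X$.
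\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{second}, the weights $j\phi_\infty+v+\frac{\bar S}2\log j$ satisfy \eqref{psi} up to $O(j^{-2})$. By monotonicity, $u_j-\frac{\bar S}2\log j$ is bounded. Apply Theorem \ref{int} to $\psi_j-\frac{\bar S}2\log k$, with $\epsilon=C/k$. It shows that $u_k-\frac{\bar S}2\log k$ is bounded in every $C^m$, which is the first assertion.

We may therefore use \eqref{second} with $u=u_j-\frac{\bar S}{2}\log j$. Let $y_j$ be $u_j-v$ minus its mean. Then
\[
y_{j+1}=y_j+\Delta y_j/j+O(j^{-2}).
\]
In $L^2(X,\omega)$ we have $\|\Delta y_j\|^2\le\|y_j\|\,\|\Delta^2y_j\|\le C\|y_j\|$. So for large $j$,
\[
\|y_{j+1}\|\le(1-\lambda_1/j)\|y_j\|+Cj^{-2}.
\]
Hence $\|y_j\|=O(j^{-\lambda})$ for every $\lambda<\min\{1,\lambda_1\}$. By interpolation with the $C^\infty$ bounds, the same holds in every $C^m$. Finally, $dd^c\phi_{j+1}=\omega+dd^c(v+y_j)/j$.
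\end{proof}

\section{Convergence without bounded geometry}\label{s4}

By Theorem \ref{R}, it remains to prove locally uniform convergence. We use $d_k=(k/2\pi)^n$ throughout.

\subsection{Upper and lower bounds}

\begin{proposition}\label{upper}
If $\omega$ is complete with Ricci curvature bounded below, then for every initial weight and every compact $K\subset X$,
\[
\limsup_{k\to\infty}\ \sup_K(\phi_k-\phi_\infty)\le0.
\]
\end{proposition}

\begin{proof}
On a coordinate ball $B_1\Subset X$, put $\chi=-\log(1-|z|^2)$. For $\alpha\ge0$,
\[
\T_{B_1}(\alpha\chi)=(\alpha+n+1)\chi+\log\frac{(\alpha+1)\cdots(\alpha+n)}{(2\pi)^n}.
\]
By induction, $\psi_j\le(n+1)j\chi+Cj$ on $B_1$ for $j\ge k_0$. So $u_j\le C_Kj$ on each compact set $K$.

There is a smooth exhaustion function $\rho\ge0$ with $|d\rho|+|\Delta\rho|\le C$, by \cite[Chapter I, Theorem 4.2]{SY}. For $R\ge1$ and a suitable constant $C'$, the function
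\[
\beta=C'/R-2n\log(1-\rho/R)
\]
satisfies $n+\Delta\beta\le ne^{\beta/n}$ on $V=\{\rho<R\}$. It tends to $+\infty$ at $\partial V$, so $u_j\le j\beta$ outside a fixed compact set $K'\subset V$.

Put $m_j=\max\{0,\sup_V(u_j-j\beta)\}$. At $x\in K'$, apply Lemma \ref{jensen} with $k=j$, $\varphi=\phi_\infty+\beta+F/j$, $w=m_j$ and $A=e^{\beta(x)/n}g(x)$. The trace term is at most $n+O(1/j)$, so
\[
u_{j+1}(x)\le(j+1)\beta(x)+m_j+O(1/j).
\]
Thus $m_{j+1}\le m_j+O(1/j)$, and $m_j=o(j)$. Letting $R\to\infty$ proves the result.
\end{proof}

The following extension inequality is obtained by a deformation argument of the type used in \cite{BL}.

\begin{lemma}\label{slice}
Let $h$ be psh on a pseudoconvex domain $G\subset\C^p_y\times\C^q_{z'}$, with slices $G_{z'}$, and let $\lambda>0$. Then on $G$,
\[
\T_G(h+\lambda|z'|^2)\ge\T_{G_{z'}}(h(\cdot,z'))+\lambda|z'|^2+q\log(\lambda/2\pi).
\]
If $p=0$, the first term on the right is to be read as $h$.
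\end{lemma}

\begin{proof}
After a translation, and after absorbing a pluriharmonic function into $h$, we may work at a point $x=(y_0,0)$. Consider the weight $h(y,tz')+\lambda|z'|^2$ on the pseudoconvex set $\{(t,y,z'):(y,tz')\in G\}$. By \ref{Ber}, the logarithm of the Bergman kernel at $x$ of the fibre over $t$ is subharmonic in $t\in\C$. It depends only on $|t|$, so its value at $1$ is at least its value at $0$. These two values are the two sides of the inequality.
\end{proof}

\begin{lemma}\label{lower}
Let $X$ carry a complete K\"ahler metric, and let $\psi$ be a psh weight on $X$. The constants $R_n,C_n$ below depend only on $n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\psi-A[z-x]$ is psh on a coordinate ellipsoid $\{A[z-x]<R^2\}$ with $R\ge R_n$, then
\[
\T\psi(x)\ge\psi(x)+\log\det(A/2\pi)-C_n/R.
\]
\item Let $\chi$ be a smooth strictly psh weight on a neighbourhood $K'$ of a compact set $K$. There is $j_1=j_1(\chi,K,K')$ such that, if $j\ge j_1$ and $\psi-j\chi$ is psh on $K'$, then
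\[
\T\psi\ge\psi+\log\det(j\chi''/2\pi)-C_nj^{-1/8}\quad\text{on }K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $x=0$, $A=I$ and $\psi(0)>-\infty$. Lemma \ref{slice} with $p=0$ gives a holomorphic $s$ on $B_R$ with $s(0)=1$ and $\|s\|_\psi^2\le(2\pi)^ne^{-\psi(0)}$. Let $\chi_0$ be a cut-off function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put
\[
G=n\chi_0(z/R)\log(|z|^2/R^2).
\]
Then $G\le0$, $dd^cG\ge-CR^{-2}dd^c|z|^2$, and $G\ge-C$ outside $B_{R/2}$. By \ref{Hor}, we can solve $\bar\partial v=s\,\bar\partial(\chi_0(z/R))$ on $X$ with $\|v\|_\psi\le\|v\|_{\psi+G}\le CR^{-1}\|s\|_\psi$. Since $e^{-G}$ is not integrable at $0$, we have $v(0)=0$. The section $\chi_0(z/R)s-v$ proves (i).

For (ii), apply (i) with $A=j(1-j^{-1/4})\chi''(x)$ and $R=j^{1/8}$. The ellipsoid has diameter $O(j^{-3/8})$, so $j\chi''\ge A$ on it for large $j$.
\end{proof}

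\subsection{Stein manifolds}

\begin{proof}[Proof of Theorem \ref{S}]
Cover $X$ by compact sets $K_i$ with coordinate neighbourhoods $K_i'\Subset X$ that form a locally finite family. Let $j_i$ be given by Lemma \ref{lower}(ii) for $\phi_\infty$, $K_i$ and $K_i'$. These numbers are fixed before $\Theta$ is chosen.

Given constants $\Lambda_i>0$, there is a smooth $\Theta\ge0$ such that $F+\Theta-\Lambda_i|z|^2$ is psh on each $K_i'$. Indeed, we may take a rapidly increasing convex function of a strictly psh exhaustion. We claim that, for suitable $\Lambda_i$ and all $j\ge1$,
\[
\T(j\phi_\infty+F+\Theta)-\log d_{j+1}\ge(j+1)\phi_\infty+\Theta-Cj^{-1/8}\qquad\text{on }X,
\]
with $C$ depending only on $n$. On $K_i$ and for $j\ge j_i$, this is Lemma \ref{lower}(ii). For the finitely many $j<j_i$, it follows from Lemma \ref{lower}(i) with $A=\Lambda_iI$, once $\Lambda_i$ is large.

The hypothesis gives $u_{k_0-1}\ge\Theta$. By induction, $u_j\ge\Theta-Cj^{7/8}$ on $X$. With Proposition \ref{upper}, this gives locally uniform convergence, and Theorem \ref{R} applies.
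\end{proof}

\subsection{Bounded pseudoconvex domains}

\begin{proof}[Proof of Theorem \ref{D}]
Here $F=0$ and $\psi_0=0$, and every $\psi_j$ is smooth and psh. After a dilation, assume that $D\subset B(0,e^{-8})$. By Oka's theorem, $\lambda=-\log\dist(\cdot,\partial D)\ge8$ is psh. Write $\phi=\phi_{\KE}$ and
\[
\underline\phi(z)=\liminf_{j\to\infty,\ y\to z}\psi_j(y)/j .
\]
By Proposition \ref{upper} and Theorem \ref{R}, it suffices to prove that $\underline\phi\ge\phi$.

\smallskip
\textbf{Step 1.} \emph{There is $C_4$ with $\lambda/4\le\underline\phi\le\phi\le C_4\lambda$.}

The middle inequality is Proposition \ref{upper}. The last follows from the Schwarz lemma for volume forms \cite{MY}, applied to inscribed balls.

For the first, take any unitary coordinates $(z_1,z')$, and run the one-dimensional iteration on the slices:
\[
h_0=0,\qquad h_{j+1}(\cdot,z')=\T_{D_{z'}}(h_j(\cdot,z'))-\log\frac{j+1}{2\pi}.
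\]
By \ref{Ber}, each $h_j$ is psh on $D$. Lemma \ref{slice} and induction give $\psi_j\ge h_j+(j+1)(|z'|^2-1)$.

Fix $q\notin\overline D$ with $|q|\le1$. Given $z\in D$, choose the $z_1$-axis parallel to $z-q$. In the coordinate $\zeta=z_1-q_1$, the slice through $z$ lies in the annulus $\dist(q,D)\le|\zeta|\le2$. The function
\[
\chi=|\zeta|-\log|\zeta|-4
\]
is strictly subharmonic on $\C^*$, and $\chi''=1/(4|\zeta|)\ge e^\chi$ on this annulus. Each $h_j$ is bounded below by a constant depending only on $j$, as one sees by testing with constant functions. Lemma \ref{lower}(ii) on $\C^*$ and induction now give $h_j\ge j\chi-o(j)$ on the slice, with $o(j)$ depending only on $\dist(q,D)$.

It follows that $\underline\phi\ge-\log|z-q|-5$ on $D$. Every boundary point is a limit of such points $q$. Hence $\underline\phi\ge\lambda-5\ge\lambda/4$.

\smallskip
\textbf{Step 2.} \emph{There is $\Gamma\ge1$ such that, for every large $T$, some continuous psh function $b_T$ on $D$ is bounded above and satisfies}
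\[
b_T\le\Gamma\phi\ \text{ on }D,\qquad b_T=\phi\ \text{ on }\{\lambda\le T\}.
\]

We use local translations, as Demailly \cite{De87} and Chen \cite{Ch} do to prove hyperconvexity. By the H\"older condition, there are finitely many balls $U_i'\Subset U_i$, with the $U_i'$ covering $\partial D$, unit vectors $e_i$, and $\alpha>1$, with the following property. For $z\in D\cap U_i$ and small $\epsilon>0$, the point $z+\epsilon e_i$ lies in $D$, and
\[
\max\{\dist(z,\partial D),\epsilon^\alpha\}\le\dist(z+\epsilon e_i,\partial D)\le\dist(z,\partial D)+\epsilon .
\]
Fix $i$. On $D\cap U_i$, define the psh function
\[
v_T=\max\Bigl\{-1,\ \frac{\lambda(\cdot+e^{-3T}e_i)-3\alpha T}{(3\alpha-1)T}\Bigr\}.
\]
It takes values in $[-1,0]$ and equals $-1$ on $\{\lambda\le T\}$. On $\{\lambda\ge3T\}$ it is at least $-\kappa$, where $\kappa=(3\alpha-2)/(3\alpha-1)<1$.

Let $V_T(z)$ be the maximum of $\kappa^pv_{4^pT}(z)$, taken over $p=0$ and those $p\ge1$ with $4^pT\le\lambda(z)$. On $\{3\cdot4^{p-1}T\le\lambda\le4^pT\}$, the function $\kappa^pv_{4^pT}$ equals $-\kappa^p$ and does not exceed the preceding term. So $V_T$ is continuous and psh. It equals $-1$ on $\{\lambda\le T\}$, and $-\kappa^p\le V_T\le0$ on $\{\lambda\ge4^pT\}$. For $N\ge1$, put
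\[
\Sigma_i=\sum_{p=0}^{N-1}(1+V_{4^pT}),\qquad \Sigma_*=\min\bigl\{N,\max\{0,\log_4(\lambda/T)\}\bigr\}.
\]
Summing a geometric series gives $|\Sigma_i-\Sigma_*|\le C_5:=1+(1-\kappa)^{-1}$.

Add open sets $U_0'\Subset U_0\Subset D$ so that the $U_i'$ cover $\overline D$. Put $\Sigma_0=0$, and take $T\ge\sup_{U_0}\lambda$. Choose smooth functions $\theta_i$ with values in $[-3C_5,0]$, equal to $0$ on $U_i'$ and to $-3C_5$ near $\partial U_i$. For a fixed large $C$, the function
\[
\Sigma(z)=\max_{i:\,z\in U_i}(\Sigma_i+\theta_i)(z)+C|z|^2
\]
is continuous and psh on $D$, because the $i$-th term is never the largest near $\partial U_i$. Moreover $|\Sigma-\Sigma_*|\le C_6$, with $C_6$ independent of $N$ and $T$.

Fix $N\ge2C_6+1$ and put $u=\Sigma-C_6$. Then $u\le N$ on $D$, $u\le0$ on $\{\lambda\le T\}$, and $u\ge1$ on $\{\lambda\ge4^NT\}$. With $M=2C_44^NT$, set
\[
b_T=\max\{\phi,Mu\}\ \text{ on }\{\lambda\le4^NT\},\qquad b_T=Mu\ \text{ elsewhere}.
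\]
By Step 1, $Mu>\phi$ on $\{\lambda=4^NT\}$, so $b_T$ is continuous and psh. It equals $\phi$ on $\{\lambda\le T\}$. Elsewhere $\phi\ge T/4$, so $b_T\le\max\{\phi,MN\}\le\Gamma\phi$ with $\Gamma=8C_4N4^N$.

\smallskip
\textbf{Step 3.} \emph{Let $\chi=a\phi+b$, with $0<a<1$ and $b$ continuous and psh. If $\chi\le\phi+n\log a$, and $\underline\phi-\chi\to+\infty$ at $\partial D$, then $\underline\phi\ge\chi$.}

Choose a compact set $K\subset D$ such that $\underline\phi>\chi+1$ outside its interior. Let $K'\Subset D$ be a neighbourhood of $K$. By Proposition \ref{upper}, there is $\Lambda>0$ with $\psi_j-j\chi\le\Lambda j$ on $K'$ for $j\ge1$. Choose an open set $V$, with $K'\Subset V\Subset D$, such that $\underline\phi>\chi+\Lambda+1$ on $\partial V$. For large $j$ we have $\psi_j\ge j\chi$ on $\overline V\setminus K$, and $\psi_j-\Lambda j>j\chi$ on $\partial V$.

Put $m_j=\min\{0,\inf_V(\psi_j-j\chi)\}$, and
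\[
\tilde\psi=m_j+\max\{j\chi,\psi_j-\Lambda j\}\ \text{ on }V,\qquad \tilde\psi=m_j+\psi_j-\Lambda j\ \text{ outside }V.
\]
This function is psh on $D$, is at most $\psi_j$, and equals $m_j+j\chi$ on $K'$. Lemma \ref{lower}(ii), applied with $a\phi$, gives on $K$
\[
\psi_{j+1}\ge m_j+j\chi+\phi+n\log a-o(1)\ge m_j+(j+1)\chi-o(1).
\]
Hence $m_{j+1}\ge m_j-o(1)$, so $m_j=o(j)$. This proves Step 3.

\smallskip
\textbf{Step 4.} Let $a_*$ be the supremum of those $a\in(0,1]$ for which $\underline\phi-a\phi$ is bounded below. Step 1 shows that $a_*>0$ and that $\phi\to+\infty$ at $\partial D$. For $0<a<a_*$, Step 3 therefore applies to
\[
\chi=a\phi+\frac{1-a}{\Gamma}\,b_T+n\log a .
\]
Letting $T\to\infty$, we obtain
\[
\underline\phi\ge\Bigl(a+\frac{1-a}\Gamma\Bigr)\phi+n\log a .
\]
Thus $a_*\ge a_*+(1-a_*)/\Gamma$, which forces $a_*=1$. Letting $a\to1$ gives $\underline\phi\ge\phi$.
\end{proof}

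\begin{remark}\label{hartogs}
The Hartogs triangle $\{|z_1|<|z_2|<1\}$ is biholomorphic to $\mathbb D\times\mathbb D^*$. Square-integrable holomorphic functions extend across $\mathbb D\times\{0\}$. By induction, the iteration starting from the Bergman kernel of $\mathbb D\times\mathbb D^*$ is the restriction of the one on $\mathbb D^2$. Its limit is the K\"ahler--Einstein metric of the bidisc, which is incomplete on $\mathbb D\times\mathbb D^*$. So Theorem \ref{D} does not extend to all bounded pseudoconvex domains.
\end{remark}

\subsection{K\"ahler--Einstein metrics with cusps}
Let $\overline X$ be a projective manifold, let $Z=\sum Z_i\ne0$ be a reduced divisor with simple normal crossings, and put $X=\overline X\setminus Z$ and $L=K_X$.

\begin{proposition}\label{cusp}
In each of the following cases, $\phi_k$ does not converge pointwise to the potential $\phi_{\KE}$ of the complete K\"ahler--Einstein metric.
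\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $K_{\overline X}+Z$ is ample, and $\phi_{k_0}-\phi_{\KE}$ is bounded above.
\item $X$ is a quotient of the ball of dimension $n\ge2$ by a neat non-cocompact arithmetic lattice, $\overline X$ is its toroidal compactification, and $\phi_{k_0}$ is arbitrary.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth weight $\phi_0$ on $K_{\overline X}$. Let $s_i$ be a section defining $Z_i$, with a smooth norm $|s_i|<1$, and put $s_Z=\prod s_i$. By \cite{Ko,TY} in case (i), and by the explicit form of the ball metric at a cusp in case (ii),
\[
\phi_{\KE}=\phi_0-\log|s_Z|^2-c\sum_i\log(-\log|s_i|^2)+O(1),
\]
with $c=2$ and $c=n+1$ respectively. In particular, $\phi_{\KE}-\phi_0$ is unbounded above.

In both cases there are an index $j\ge1$ and an integer $p$ with
\begin{equation}\label{pole}
\psi_j\le j\phi_0-p\log|s_Z|^2+C_j\qquad\text{on }X .
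\end{equation}
In case (i), this follows from the hypothesis if $k_0\ge2$. If $k_0=1$, it holds with $j=1$ and $p=0$, since square-integrable holomorphic $n$-forms extend to $\overline X$. In case (ii), Koecher's principle gives $H^0(X,jK_X)=H^0(\overline X,j(K_{\overline X}+Z))$; see \cite{Mu}. This space has finite dimension, so \eqref{pole} holds with $j=p=k_0$.

Assume \eqref{pole}, and let $\|s\|_{\psi_j}\le1$. Then $\int_X|s|^2|s_Z|^{2p}e^{-j\phi_0}\le e^{C_j}$, so $s\,s_Z^p$ extends holomorphically to $\overline X$. The mean value inequality on balls of radius $cj^{-1/2}$ in $\overline X$ gives
\[
|s|^2|s_Z|^{2p}e^{-(j+1)\phi_0}\le Cj^ne^{C_j},
\]
with $C$ independent of $j$. So \eqref{pole} holds at step $j+1$, with the same $p$ and with $C_{j+1}=C_j+C$. Dividing by $j$ gives $\limsup_k\phi_k\le\phi_0+C$ on $X$. This is strictly smaller than $\phi_{\KE}$ near $Z$.
\end{proof}

\end{document}
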